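\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Li-Yau inequalities for nonlinear non-local diffusion]{Li-Yau inequalities for nonlinear non-local diffusion equations via reduction to the linear heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reduction principle of Weber and Zacher to nonlinear equations. Let $L$ be a jump operator of order $\beta\in(0,2)$, admitting cut-off functions, on a discrete or continuous space of doubling dimension $n$. We show that a Li-Yau inequality for the heat kernel of $L$ implies one for every positive solution of $\partial_tu=L\Phi(u)$. The nonlinearity need not be homogeneous, and no representation formula or growth condition is imposed on $u$. As an application, positive solutions of $\partial_tu+(-\Delta)^{\beta/2}u^m=0$ on $\R^n$, or on a complete manifold with non-negative Ricci curvature, satisfy $(-\Delta)^{\beta/2}\big(\frac{m}{m-1}u^{m-1}\big)\le C/t$ if $m>n/(n+\beta)$. On $\R^n$ this range is optimal. The inequality also holds for rough translation invariant kernels on $\R^n$ and $\Z^n$, whereas it fails for general measurable kernels.
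\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Li-Yau inequality, Aronson-B\'enilan inequality, non-local diffusion, heat kernel, fractional porous medium equation, Harnack inequality

\noindent\textbf{MSC(2020):} 35R11, 35K55, 35K08, 35B45

\section{Introduction}

Li and Yau \cite{LY} proved that positive solutions of the heat equation on a complete $n$-dimensional manifold with non-negative Ricci curvature obey $-\Delta(\log u)\le n/(2t)$. On $\R^n$ this is the case $m=1$ of a family of estimates. By Aronson and B\'enilan \cite{AB}, positive solutions of $\partial_tu=\Delta u^m$ with $m>(n-2)_+/n$ satisfy
\begin{equation}\label{AB}
-\Delta\,\Pi(u)\le\frac{n}{(n(m-1)+2)\,t},
\end{equation}
where $\Pi(u)=\frac{m}{m-1}u^{m-1}$ is the pressure, read as $\log u$ if $m=1$.

For non-local operators $L$, Weber and Zacher \cite[Theorem 2.4]{WZ} found a reduction principle: a bound $-L(\log p)\le\varphi$ for the heat kernel $p$ passes to all positive solutions of $\partial_tu=Lu$ that are superpositions of heat kernels. They deduced
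\begin{equation}\label{WZ}
(-\Delta)^{\beta/2}(\log u)\le\frac{C_{LY}(\beta,n)}{t}
\end{equation}
for the fractional heat equation on $\R^n$, which answered a question of Garofalo \cite{Gar}. Zacher \cite{Z} added a two-sided bound for $\partial_t\log u$, and H.~Li \cite{Li} identified $C_{LY}(\beta,n)$ and showed that it tends to $n/2$ as $\beta\to2$.

These arguments rest on superposition. For the fractional porous medium equation, de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{PQRV1} obtained the one-sided bound on $\partial_tu$ that follows from homogeneity, and remarked that it is unclear what should play the role of the pressure. On graphs, estimates of the type \eqref{AB} have been derived under a curvature-dimension condition by Kr\"ass and Zacher \cite{KZ}. In the linear case, Weber and Zacher leave open whether, in their general framework, every positive solution has the required representation.

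Our aim is to show that reduction to the heat kernel does not depend on superposition. We consider
\begin{equation}\label{E}
\partial_tu=L\Phi(u),
\end{equation}
where $L$ is a jump operator of order $\beta$ on a space of doubling dimension $n$, and the growth exponent $r\Phi'(r)/\Phi(r)$ may vary in a compact subset of $(\frac{n}{n+\beta},\infty)$. The pressure is defined by $\Pi'(r)=\Phi'(r)/r$. Our main result, Theorem \ref{main}, bounds $-L\Pi(u)$ in terms of any Li-Yau bound $\varphi(t,x)$ for the \emph{linear} heat kernel. In particular, up to the values of the constants,
\[
-L(\log p)\le\frac Ct\quad\Longleftrightarrow\quad|L\Pi(u)|\le\frac Ct\ \text{ for all such $\Phi$ and all positive solutions of \eqref{E}.}
\]
For $\Phi(r)=r$ we obtain the conclusion of \cite{WZ} with the same function $\varphi$, but without assuming a representation formula.

As a consequence, \eqref{WZ} extends to the fractional porous medium and fast diffusion equations for all $m>n/(n+\beta)$, also on manifolds with non-negative Ricci curvature (Theorem \ref{manifold}). For every $0<m\le n/(n+\beta)$ it fails on $\R^n$ (Proposition \ref{sharp}). This exponent is known from the spatial decay of solutions, see \cite{BV}. Our method has two limitations. Unlike \cite{WZ}, we need two-sided bounds on the jump kernel. Moreover, in the nonlinear case we do not determine the best constants or control them as $\beta\to2$.

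The main tool is an approximate representation formula for \eqref{E}, which we derive in Section \ref{S2} by barrier arguments. The reduction principle follows in Section \ref{S3}. Section \ref{S4} treats the fractional Laplacian, Section \ref{S5} rough kernels and the lattice, and Section \ref{S6} the resulting Harnack inequality.

\section{A substitute for the representation formula}\label{S2}

Let $(M,\ds)$ be a metric space whose closed balls are compact. Let $\mu$ be a Borel measure for which all open balls have volume $V(x,r)=\mu(B(x,r))\in(0,\infty)$. Atoms are allowed. Fix $n>0$, $\beta\in(0,2)$ and $\Lambda\ge1$, and put
\[
N=n+\beta,\qquad W(x,r)=r^\beta V(x,r).
\]
We study operators
\begin{equation}\label{L}
Lf(x)=\lim_{\varepsilon\to0^+}\int_{M\setminus\{x\}}\big(f(y)-f(x)\big)k_\varepsilon(x,y)\dd\mu(y),
\end{equation}
where the non-negative integrable functions $k_\varepsilon(x,\cdot)$ increase to $k(x,\cdot)$ as $\varepsilon\to0^+$. The principal value corresponds to $k_\varepsilon=k\mathbf 1_{\{\ds>\varepsilon\}}$. We set $k(x,x)=0$. Saying that $Lf(x)$ exists includes that $f$ is continuous and integrable against $W(x,1+\ds(x,\cdot))^{-1}\mu$. The following is assumed throughout.
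\begin{itemize}
\item[(H1)] $V(x,\theta r)\le\Lambda\theta^nV(x,r)$ for $x\in M$, $r>0$ and $\theta\ge1$.
\item[(H2)] $\Lambda^{-1}\le k(x,y)\,W(x,\ds(x,y))\le\Lambda$ for $x\ne y$.
\item[(H3)] For $o\in M$ and $R>0$ there is a $\Lambda/R$-Lipschitz function $\zeta_R:M\to[0,1]$, equal to $1$ on $B(o,R/2)$ and to $0$ outside $B(o,R)$, such that $|L\zeta_R|\le\Lambda R^{-\beta}$ on $M$.
\item[(H4)] $\Phi\in C^2((0,\infty))$ is positive, and there are $n/N<m_1<1<m_2$ with
\[
m_1\Phi(r)\le r\Phi'(r)\le m_2\Phi(r),\qquad|r\Phi''(r)|\le m_2\Phi'(r),\qquad r>0.
\]
\end{itemize}
No symmetry of $k$ is required. Every power $\Phi(r)=r^m$ with $m>n/N$ satisfies (H4). In general $\theta^{m_1}\le\Phi(\theta r)/\Phi(r)\le\theta^{m_2}$ for $\theta\ge1$, and we set $\Phi(0)=0$. The positive constants $c,C$, and those hidden in $\asymp$, depend only on $n,\beta,\Lambda,m_1,m_2$ unless stated otherwise.

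A \emph{positive solution} is a function $u:(0,T)\times M\to(0,\infty)$ such that $u$ and $\partial_tu$ are continuous and \eqref{E} holds at every point. We always write $v=\Phi(u)$.

Since $B(y,r')\subset B(x,r+r'+\ds(x,y))$, (H1) gives
\begin{equation}\label{W}
W(y,r')\le\Lambda\Big(1+\frac{r'+\ds(x,y)}{r}\Big)^NW(x,r).
\end{equation}
Summing over dyadic annuli we find, for fixed $0\le\sigma<\beta<\sigma'$ and with $\ds=\ds(x,\cdot)$,
\begin{equation}\label{dyadic}
\int_M\frac{(r+\ds)^\sigma}{W(x,r+\ds)}\dd\mu+\int_{\{\ds\ge r\}}\ds^\sigma k(x,\cdot)\dd\mu\le C_\sigma r^{\sigma-\beta},\qquad
\int_{\{\ds<r\}}\ds^{\sigma'}k(x,\cdot)\dd\mu\le C_{\sigma'}r^{\sigma'-\beta}.
\end{equation}
In particular, for $\beta<1$ condition (H3) holds automatically after enlarging $\Lambda$.

Next we describe the scaling. Given $t,\lambda>0$ and $o\in M$, let
\[
\rho=\rho_t(\lambda):=\big(t\,\Phi(\lambda)/\lambda\big)^{1/\beta}.
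\]
Replace $\ds$, $\mu$, $L$, $\Phi$ and $u$ by $\ds/\rho$, $\mu/V(o,\rho)$, $\rho^\beta L$, $\Phi(\lambda\,\cdot)/\Phi(\lambda)$ and $u(t\,\cdot,\cdot)/\lambda$. This preserves \eqref{E} and (H1)--(H4), with the same constants. We call it \emph{normalizing at $(t,o,\lambda)$}. Afterwards $V(o,1)=\Phi(1)=1$. All lemmas below are stated in this situation, with the notation
\[
B_r=B(o,r),\quad\omega(y)=\frac1{W(o,1+\ds(o,y))},\quad\|f\|=\sup_{B_4}|f|+\int_M|f|\omega\dd\mu,\quad E(s)=\int_Mv(s,\cdot)\,\omega\dd\mu.
\]
We have $\omega\asymp1$ on $B_4$, and by \eqref{W}
\begin{align}
&k(x,y)\ge\frac{c}{W(o,R+\ds(o,y))}&&\text{if }x\in B_R,\ y\ne x,\label{klow}\\
&k(x,y)\le Cr^{-N}\omega(y),\quad W(x,r)\ge cr^N&&\text{if }x\in B_4,\ 0<r\le1,\ \ds(x,y)\ge r.\label{kup}
\end{align}
Further, $L(\zeta_R^2)(x)=2\zeta_R(x)L\zeta_R(x)+\int(\zeta_R-\zeta_R(x))^2k(x,\cdot)\dd\mu$. Restricting the integral to $B_{R/2}$ and using \eqref{klow}, we obtain constants $c_0,C_0>0$ with
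\begin{equation}\label{zeta}
R^\beta L(\zeta_R^2)\ge-2\Lambda\zeta_R+c(1-\zeta_R)^2\ge c_0-C_0\zeta_R^2\quad\text{on }B_R.
\end{equation}

\begin{lemma}\label{cont}
For every positive solution the function $E$ is continuous.
\end{lemma}

\begin{proof}
Let $w=v(s',\cdot)-v(s,\cdot)$, $K=\sup_{B_2}|w|$ and $g=w-2K\zeta_1$. Then $g(o)\le-K$, and $g\ge-K$ on $B_2\setminus B_1$. So $g$ attains a non-positive minimum over $B_2$ at some $x\in\overline{B_1}$, and there $Lg(x)\ge\int_{M\setminus B_2}w\,k(x,\cdot)\dd\mu$. By \eqref{klow} and \eqref{kup},
\[
c\int_{M\setminus B_2}w_+\omega\dd\mu\le Lw(x)+2\Lambda K+C\int_Mw_-\omega\dd\mu.
\]
Let $s'\to s$. Then $w$ and $Lw=\partial_tu(s',\cdot)-\partial_tu(s,\cdot)$ tend to zero locally uniformly. The last integral tends to zero as well, because $w_-\le v(s,\cdot)$. Hence $\|w\|\to0$.
\end{proof}

In the next lemma the dissipation at a contact point is estimated as in the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

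\begin{lemma}\label{upper}
{\rm(i)} Let $u$ be a positive solution on a time interval containing $[0,1]$, and let $\int_0^1E\dd s\le1$. Then $u(s,o)\le C$ for $s\in[\frac12,1]$.

{\rm(ii)} Let $\Phi(r)=r$. Suppose that $u\ge0$ is continuous on $[0,t]\times M$, solves \eqref{E} for positive times and vanishes on $\{0\}\times B_1$, and that $E$ is continuous on $[0,t]$. Then $u(t,o)\le C\int_0^tE\dd s$.
\end{lemma}

\begin{proof}
(i) Put $\alpha=m_1-n/N>0$ and $\zeta=\zeta_1$. With $A,D\ge1$ to be chosen, define on $(0,1]\times\{\zeta>0\}$
\[
b(s,x)=A\,s^{-1/\alpha}\,\zeta(x)^{-3N/\beta}\exp\Big(D\int_0^sE\Big).
\]
It suffices to prove $u<b$. The set $\{u\ge b\}$ is compact, as $u$ is bounded on $[0,1]\times\overline{B_1}$. Suppose it is not empty, and let $(s,x)$ be a point of it with minimal $s$. Then $u(s,\cdot)\le b(s,\cdot)$ on $\{\zeta>0\}$, and at $(s,x)$ we have $u=b=:\ell\ge1$ and $\partial_su\ge\partial_sb$.

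Let $\delta=\zeta(x)$ and $B'=B(x,\delta/(2\Lambda))$, so that $\delta/2\le\zeta\le3\delta/2$ on $B'$. Write $\Phi(b(s,\cdot))=F(\zeta)$, where $F(z)=\Phi(\ell(\delta/z)^{3N/\beta})$. By (H4), $F\asymp\Phi(\ell)$ and $\delta|F'|+\delta^2|F''|\le C\Phi(\ell)$ on $[\delta/2,3\delta/2]$. Therefore $g=v(s,\cdot)-F'(\delta)\zeta$ satisfies
\[
g(y)-g(x)\le
\begin{cases}
C\Phi(\ell)\delta^{-2}\ds(x,y)^2-\big(F(\zeta(y))-v(s,y)\big),&y\in B',\\
v(s,y)+C\Phi(\ell)\delta^{-1},&y\notin B'.
\end{cases}
\]
With (H3), \eqref{dyadic} and \eqref{kup} this gives
\[
Lv(s,x)\le C\Phi(\ell)\delta^{-3}+C\delta^{-N}E(s)-\int_{B'}\big(F(\zeta)-v\big)k(x,\cdot)\dd\mu.
\]
Set $r=\ell^{-1/N}\le A^{-1/N}\delta^{3/\beta}$. For large $A$ we have $B(x,r)\subset B'$. The function $F(\zeta)-v$ is non-negative on $B'$ and vanishes at $x$. So the last integral is at least
\[
\frac1{\Lambda W(x,r)}\int_{B(x,r)}\big(F(\zeta)-v\big)\dd\mu\ge c\,\Phi(\ell)r^{-\beta}-Cr^{-N}E(s).
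\]
Now $\delta^{-3}\le A^{-\beta/N}r^{-\beta}$, $\delta^{-N}\le r^{-N}=\ell$ and $\Phi(\ell)r^{-\beta}\ge\ell^{1+\alpha}$. For large $A$ it follows that
\[
D\ell E(s)-\frac{\ell}{\alpha s}=\partial_sb\le Lv(s,x)\le C_1\ell E(s)-c_1\ell^{1+\alpha},
\]
with $c_1,C_1$ independent of $A$ and $D$. Choose $D\ge C_1$. Then $c_1\ell^\alpha\le1/(\alpha s)$, which contradicts $\ell^\alpha\ge A^\alpha/s$ if $A$ is large.

(ii) Repeat the argument on $[0,t]$ without the factor $s^{-1/\alpha}$. No contact occurs at $s=0$, and the term $\ell/(\alpha s)$ is absent. Thus $u(t,o)\le A\exp(D\int_0^tE)$. Apply this to $u/(\varepsilon+\int_0^tE)$ and let $\varepsilon\to0$.
\end{proof}

For the lower bound we use a bump function whose height is driven by the incoming jumps. This device goes back to Silvestre \cite{Sil}.

\begin{lemma}\label{lower}
Let $u$ be as in Lemma \ref{upper}{\rm(i)}. If $t\le1$ and $\int_0^tE\dd s\ge\sigma>0$, then $u(t,o)\ge c(\sigma)>0$.
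\end{lemma}

\begin{proof}
Let $R\ge1$ and $\zeta=\zeta_R$. Fix $0<\delta\le\min\{1,c_0/2\}$ not larger than the constant in \eqref{klow}, and put $\eta=\delta m_1/(\Lambda m_2)$. Define
\[
g(s)=\eta R^{-N}\int_0^sE-AR^{-\beta}\Phi(R^{-N})\,s,\qquad Z(s,x)=\Phi(g(s)_+)\,\zeta(x)^2,
\]
and note that $g\le R^{-N}$. We claim that $v>Z$ on $[0,1]\times M$ for a large $A$ that does not depend on $R$.

Otherwise there is a first contact point $(s,x)$. There $g(s)>0$, $\zeta(x)>0$ and $\partial_sv\le\partial_sZ$, that is,
\[
\partial_su\le\vartheta g'(s),\qquad\vartheta=\frac{\Phi'(g)\Phi(u)}{\Phi(g)\Phi'(u)}.
\]
From $\Phi(u)=\Phi(g)\zeta^2$ we get $\zeta^{2/m_1}\le u/g\le1$, and hence $\frac{m_1}{m_2}\zeta^{2/m_1}\le\vartheta\le\frac{m_2}{m_1}$. On the other hand, $v-Z$ is non-negative at time $s$ and vanishes at $x$. So \eqref{klow}, \eqref{zeta} and (H1) yield
\[
Lv(s,x)\ge LZ(s,x)+\delta\int_M\frac{v-Z}{W(o,R+\ds(o,\cdot))}\dd\mu
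\ge\Phi(g)R^{-\beta}\Big(\frac{c_0}2-C_0\zeta^2\Big)+\frac\delta\Lambda R^{-N}E(s).
\]
Since $\vartheta\eta\le\delta/\Lambda$, the two inequalities combine to
\[
A\,\vartheta\,\Phi(R^{-N})\le\Phi(g)\big(C_0\zeta(x)^2-c_0/2\big).
\]
This forces $\zeta(x)^2\ge c_0/(2C_0)$, thus $\vartheta\ge c$, and then $A\le C$. The claim follows.

Consequently $u(t,o)\ge g(t)\ge\eta\sigma R^{-N}-AR^{-\beta-Nm_1}$. The assumption $m_1>n/N$ means $\beta+Nm_1>N$, so it remains to take $R$ large.
\end{proof}

The two lemmas match and give the key estimate \eqref{rep} below.

\begin{proposition}\label{key}
Let $u$ be a positive solution. Put $\varrho(t,x)=\rho_t(u(t,x))$ and $H_t(x,y)=W(x,\varrho(t,x)+\ds(x,y))$. Then for $t\in(0,T)$ and $x,y\in M$,
\begin{gather}
u(t,x)\asymp\int_0^t\int_M\frac{v(s,z)}{H_t(x,z)}\dd\mu(z)\dd s,\label{rep}\\
u(t,x)\le C\,u(t,y)\Big(1+\frac{\ds(x,y)}{\varrho(t,x)}\Big)^N,\label{space}\\
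\int_M\frac{v(t,z)}{H_t(x,z)}\dd\mu(z)\le\frac Ct\,u(t,x),\label{tail}\\
u(s,x)\asymp u(t,x)\quad\text{for }t/4\le s\le t.\label{time}
\end{gather}
\end{proposition}

\begin{proof}
By considering $u(\varepsilon+\cdot,\cdot)$ and letting $\varepsilon\to0$, we may assume that $u$ is a solution on a time interval containing $[0,t]$. Put $\nu=1-N(1-m_1)/\beta\in(0,1)$ and $q=N(m_2-1)/\beta$. By (H4),
\begin{equation}\label{rho}
\theta^{\nu-1}\le\big(\rho_t(\theta\lambda)/\rho_t(\lambda)\big)^N\le\theta^q,\qquad\theta\ge1.
\end{equation}

\emph{Proof of \eqref{rep}.} Let $U=\int_0^tv(s,\cdot)\dd s$ and
\[
I(\lambda)=\frac1\lambda\int_M\frac{U(z)}{W(x,\rho_t(\lambda)+\ds(x,z))}\dd\mu(z).
\]
This is the value of $\int_0^1E$ after normalizing at $(t,x,\lambda)$, and it is finite by Lemma \ref{cont}. From \eqref{rho} and (H1),
\begin{equation}\label{I}
\Lambda^{-1}\theta^{-1-q}I(\lambda)\le I(\theta\lambda)\le\Lambda\theta^{-\nu}I(\lambda),\qquad\theta\ge1.
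\end{equation}
Hence there is $\lambda$ with $I(\lambda)\le1<I(\lambda/2)$, and then $I(\lambda)\ge2\sigma:=\Lambda^{-1}2^{-1-q}$. Lemmas \ref{upper} and \ref{lower} show that $u(t,x)\asymp\lambda$ and
\begin{equation}\label{forward}
u(s,x)\le Cu(t,x),\qquad t/2\le s\le t.
\end{equation}
By \eqref{I} we get $I(u(t,x))\asymp1$, which is \eqref{rep}.

\emph{Proof of \eqref{space}.} We drop $t$ and write $u_x$, $\varrho_x$, $H$ and $X=\ds(x,y)/\varrho_x$. By \eqref{W}, $H(y,z)\le C(1+X+\varrho_y/\varrho_x)^NH(x,z)$ for all $z$. If $\theta:=u_x/u_y\ge1$, then \eqref{rep} and \eqref{rho} give $\theta\le C(1+X)^N+C\theta^{1-\nu}$. Since $\nu>0$, the last term can be absorbed.

\emph{Proof of \eqref{tail}.} We first show that
\begin{equation}\label{sublinear}
\varrho_y\le C\varrho_x(1+X)^\kappa,\qquad\kappa=\max\Big\{1-\nu,\frac q{1+q}\Big\}<1.
\end{equation}
If $u_y\le u_x$, this is immediate from \eqref{rho} and \eqref{space}. If $u_y>u_x$, the same estimates with $x$ and $y$ interchanged show that $\xi=\varrho_y/\varrho_x$ satisfies $\xi\le C(1+X/\xi)^q$. Then $\xi\le C$ or $\xi^{1+q}\le CX^q$, which proves \eqref{sublinear}.

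By \eqref{W} and \eqref{dyadic}, property \eqref{sublinear} implies $H(x,y)\asymp H(y,x)$ and $\int_M\varrho_y^\beta H(x,y)^{-1}\dd\mu(y)\le C$. For any three points, one of $\ds(x,y)$ and $\ds(y,z)$ is at least $\ds(x,z)/2$. So one of $H(x,y)$ and $H(y,z)$ is at least $cH(x,z)$. It follows that
\begin{equation}\label{3G}
\int_M\frac{\varrho_y^\beta\dd\mu(y)}{H(x,y)H(y,z)}\le\frac C{H(x,z)}\int_M\Big(\frac{\varrho_y^\beta}{H(x,y)}+\frac{\varrho_y^\beta}{H(z,y)}\Big)\dd\mu(y)\le\frac C{H(x,z)}.
\end{equation}
Now $t\,v(t,y)=\varrho_y^\beta u_y$. Using \eqref{rep} at $y$, then \eqref{3G}, and then \eqref{rep} at $x$, we obtain
\[
t\int_M\frac{v(t,y)}{H(x,y)}\dd\mu(y)\le C\int_M\frac{U(z)}{H(x,z)}\dd\mu(z)\le Cu_x.
\]

\emph{Proof of \eqref{time}.} Normalize at $(t,x,\lambda)$ with $\lambda$ as above. By \eqref{forward}, used at every point of $M$, and by \eqref{tail}, we have $E(s)\le CE(1)\le C$ on $[\frac12,1]$. Thus $\int_0^sE\ge\sigma$ for $s\in[1-c,1]$, and Lemma \ref{lower} applies at these times. Together with \eqref{forward} this gives $u(s,x)\asymp u(t,x)$ for $(1-c)t\le s\le t$. A bounded number of iterations finishes the proof.
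\end{proof}

We will use Proposition \ref{key} in the following form. After normalizing at $(t,x,u(t,x))$, we have $u(1,o)=1$ and, for $s\in[\frac14,1]$,
\begin{equation}\label{norm}
u(s,\cdot)\asymp1\text{ on }B_4,\qquad\|v(s,\cdot)\|\le C,\qquad u(s,\cdot)\ge c\,(1+\ds(o,\cdot))^{-N}.
\end{equation}

\section{A reduction principle for nonlinear equations}\label{S3}

Let $\Pi'(r)=\Phi'(r)/r$ and
\[
\Theta(r,r_0)=\frac{\Phi(r)-\Phi(r_0)}{r_0}-\Pi(r)+\Pi(r_0)=\int_{r_0}^r\Big(\frac1{r_0}-\frac1s\Big)\Phi'(s)\dd s\ge0.
\]
For a positive solution, monotone convergence shows that the limit \eqref{L} for $\Pi(u)$ exists in $[-\infty,\infty)$ and that
\begin{equation}\label{chain}
-L\Pi(u)=\Psi(u)-\frac{\partial_tu}u,\qquad\Psi(u)(t,x):=\int_M\Theta\big(u(t,y),u(t,x)\big)k(x,y)\dd\mu(y).
\end{equation}
If $\Phi(r)=r$, then $\Psi(u)$ is the term $\Psi_\Upsilon(\log u)$ of \cite{WZ}. Normalizing at $(t,o,\lambda)$ multiplies each term in \eqref{chain} by $t$.

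We estimate the time derivative first. This requires a H\"older estimate, which we prove along the lines of \cite{Sil}.

\begin{lemma}\label{holder}
Let $K\ge1$ and $0<h\le\tau\le1$. Let $w$ be continuous on $[s-\tau,s]\times M$ and satisfy $|\partial_tw-aLw|\le F$ on $(s-\tau,s]\times B_1$, where $F$ is a constant and $K^{-1}\le a(t,x)\le K$. Then
\[
|w(s,o)-w(s-h,o)|\le C\Big(\frac h\tau\Big)^\gamma\Big(\sup_t\|w(t,\cdot)\|+\tau F\Big),
\]
where $C$ and $\gamma\in(0,1)$ depend only on $n,\beta,\Lambda,K$.
\end{lemma}

\begin{proof}
By \eqref{kup}, $|L((1-\zeta_4)w)|\le C\|w\|$ on $B_1$. We replace $w$ by $\zeta_4w$, rescale lengths by $\tau^{1/\beta}$ and divide by a constant. So we may assume that $|w|\le\frac12$ on $[-1,0]\times M$ and that
\begin{equation}\label{small}
|\partial_tw-aLw|\le\varepsilon\quad\text{on }(-1,0]\times B_1,
\end{equation}
with $\varepsilon>0$ at our disposal.

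\emph{Step 1.} There are $\varepsilon,\theta>0$ with the following property. If a function $w$ satisfies \eqref{small}, $0\le w\le1$ on $[-1,0]\times B_1$, and $\int\dist(w(t,\cdot),[0,1])\,\omega\dd\mu\le\varepsilon$ for all $t$, then its oscillation on $[-\frac12,0]\times B_{1/4}$ is at most $1-\theta$.

To see this, let $\bar w(t)=\int_{B_1}w(t,\cdot)\dd\mu$. Passing to $1-w$ if necessary, we have $\int_{-1}^{-1/2}\bar w\ge\frac14$. Let $\zeta=\zeta_{1/2}$, and fix $0<\delta\le c_0$ such that $k(x,y)\ge\delta$ for distinct $x,y\in B_1$. Consider
\[
Z=g(t)\zeta^2-A\varepsilon(2+t),\qquad g'=\frac\delta K\,\bar w-4C_0Kg,\quad g(-1)=0.
\]
Then $g\ge0$, and $g\ge c$ on $[-\frac12,0]$. A first contact point $(t,x)$ of $w$ and $Z$ in $[-1,0]\times B_1$ would have $t>-1$ and $x\in B_{1/2}$. There \eqref{kup} and \eqref{zeta} give
\[
Lw\ge gL(\zeta^2)+\delta(\bar w-g)-C\varepsilon\ge\delta\bar w-4C_0g\zeta^2-C\varepsilon.
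\]
Hence $\partial_tw\ge g'\zeta^2-C\varepsilon$, which contradicts $\partial_tw\le\partial_tZ$ if $A$ is large. So $w\ge c-2A\varepsilon$ on $[-\frac12,0]\times B_{1/4}$, and we take $\varepsilon$ small.

\emph{Step 2.} Fix $r\le\frac14$ with $r^\beta\le\frac12$. Let $\lambda=r^{\beta\gamma}$ and $Q_j=[-\min\{1,r^{j\beta}\},0]\times B_{r^j}$. The lemma follows if $\osc_{Q_j}w\le\lambda^j$ for all $j\in\Z$. This is clear for $j\le0$.

Assume it holds up to some $j\ge0$. We may suppose that $\osc_{Q_j}w>\lambda^{j+1}$. Rescale $Q_j$ to unit size and consider $\tilde w=\lambda^{-j}(w-\inf_{Q_j}w)$, which again satisfies \eqref{small}. In the new scale $0\le\tilde w\le1$ on $B_1$, and $\dist(\tilde w,[0,1])\le\lambda^{-i}-\lambda$ on $B_{r^{-i}}$ for $i\ge1$. Therefore
\[
\int_M\dist(\tilde w,[0,1])\,\omega\dd\mu\le C\sum_{i\ge1}r^{i\beta}(\lambda^{-i}-\lambda).
\]
If $\gamma$ is small, this is at most $\varepsilon$, and also $\lambda\ge1-\theta$. Step 1 then gives $\osc_{Q_{j+1}}w\le\lambda^{j+1}$.
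\end{proof}

\begin{proposition}\label{dt}
Every positive solution satisfies $|\partial_tu|\le Cu/t$.
\end{proposition}

\begin{proof}
Write $D_hf(s)=f(s)-f(s-h)$. For $\theta\in(0,1)$ let $(R_\theta)$ be the statement that
\[
|D_hu(t,x)|\le C(h/t)^\theta u(t,x)\quad\text{for all }(t,x)\text{ and }0<h\le t/2.
\]
It is invariant under normalization. By \eqref{time} and (H4) it is equivalent to the same statement for $v$. We normalize at an arbitrary point, so that \eqref{norm} holds. Lemma \ref{holder} with $w=v$, $a=\Phi'(u)$ and $\tau=\frac12$ gives $(R_\gamma)$. After decreasing $\gamma$ we may assume that $\gamma(1+\gamma)^j\ne1$ for all $j$.

Suppose that $(R_\theta)$ holds for some $\theta=\gamma(1+\gamma)^j<1$. Let $h\le\frac1{16}$ be so small that $\tau:=h^{1-\theta}/8\ge h$. For $s\in[\frac38,1]$ put
\[
w_l(s,\cdot)=\frac1l\sum_{i=0}^{l-1}D_hv(s-ih/l,\cdot),\qquad U(s,\cdot)=\int_1^sv(s',\cdot)\dd s'.
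\]
By $(R_\theta)$ and \eqref{norm} we have $\|w_l(s,\cdot)\|\le Ch^\theta$. The functions $w_l$, $\partial_sw_l$ and $Lw_l$ are Riemann sums of continuous functions. As $l\to\infty$, they converge locally uniformly to $h^{-1}D_h^2U$, $h^{-1}D_h^2v$ and $h^{-1}D_h^2u$, respectively. With $a(s,y)=\Phi'(u(s-h,y))$, Taylor's formula and $(R_\theta)$ give
\[
|D_h^2v-aD_h^2u|\le Ch^{2\theta}\quad\text{on }[\tfrac38,1]\times B_1.
\]
So for large $l$, Lemma \ref{holder} applies to $w_l$ with $F=Ch^{2\theta-1}$. Letting $l\to\infty$ we find, for $s\in[\frac12,1]$,
\[
|D_h^3U(s,o)|\le Ch\Big(\frac h\tau\Big)^\gamma\big(h^\theta+\tau h^{2\theta-1}\big)\le Ch^{1+\theta'},\qquad\theta'=\theta(1+\gamma).
\]
For non-integer $\sigma\in(0,3)$, the $C^\sigma$-norm of a continuous function $f$ on an interval is controlled by $\sup|f|+\sup_hh^{-\sigma}|D_h^3f|$, see \cite[Chapter 2, \S9]{DL}. Hence $v(\cdot,o)=\partial_sU(\cdot,o)$ has norm at most $C$ in $C^{\theta'}([\frac12,1])$.

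If $\theta'<1$, this proves $(R_{\theta'})$, since the point of normalization was arbitrary. After finitely many steps we reach $\theta'>1$. Then $|\partial_sv(1,o)|\le C$, which is the assertion.
\end{proof}

We turn to $\Psi(u)$. The next lemma separates it from the nonlinearity. In the normalized situation, let
\[
S(f)=\Big(\int_{B_{1/4}}\big(f(y)-f(o)\big)^2k(o,y)\dd\mu(y)\Big)^{1/2}.
\]
Let $S_*\in[0,\infty]$ be the supremum of $S(f)$ over all $f\in C_c(M)$ with $|f|\le1$ on $M$ and $|Lf|\le1$ on $B_1$.

\begin{lemma}\label{psi}
Let $u$ be a positive solution, normalized at $(t,x,u(t,x))$. Then $\Psi(u)(1,o)\le C(1+S_*^2)$.
\end{lemma}

\begin{proof}
By (H4) we have $\Theta(r,1)\le\Phi(r)$ for $r\ge1$ and $\Theta(r,1)\le Cr^{m_1-1}$ for $r\le1$. Thus \eqref{norm} gives
\[
\Theta(u(1,y),1)\le v(1,y)+C(1+\ds(o,y))^{N(1-m_1)}.
\]
Since $N(1-m_1)<\beta$, it follows from \eqref{dyadic}, \eqref{kup} and \eqref{norm} that $M\setminus B_{1/4}$ contributes at most $C$ to $\Psi(u)(1,o)$. The same bound shows that $\Pi(u(1,\cdot))\in L^1(\omega\mu)$.

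On $B_{1/4}$ we have $u\asymp1$, so $\Theta(u,1)\le C(v-1)^2$. This ball therefore contributes at most $CS(f)^2$, where $f=\zeta_4v(1,\cdot)$. Finally $|f|\le C$, and on $B_1$ we have $|Lf|\le|\partial_tu|+C\|v\|\le C$ by Proposition \ref{dt}. Hence $S(f)\le CS_*$.
\end{proof}

A Borel function $p:(0,\infty)\times M\times M\to(0,\infty)$ is called a \emph{heat kernel} of $L$ if the following holds.
\begin{itemize}
\item For $\mu$-a.e.\ $y$, the function $p(\cdot,\cdot,y)$ is a positive solution of $\partial_tu=Lu$.
\item The operators $P_tg=\int_Mp(t,\cdot,y)g(y)\dd\mu(y)$, $P_0g=g$, form a semigroup with $P_t1=1$.
\item For $g\in C_c(M)$, the function $P_tg(x)$ is continuous on $[0,\infty)\times M$ and solves $\partial_tu=Lu$ for $t>0$.
\end{itemize}

We need a simple comparison principle. Let $K,F\ge0$. Let $w\le K$ be continuous on $[0,t]\times M$, with $w(0,\cdot)\le0$ on $M$ and $\partial_sw\le Lw+F$ on $(0,t]\times B_R$. Then
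\begin{equation}\label{comp}
w(t,\cdot)\le(F+K\Lambda R^{-\beta})\,t\quad\text{on }B_{R/2}.
\end{equation}
Indeed, a first contact of $w$ with $\varepsilon+K(1-\zeta_R)+(F+K\Lambda R^{-\beta}+\varepsilon)s$ could only occur in $(0,t]\times B_R$. At such a point $Lw\le K\Lambda R^{-\beta}$, which contradicts the differential inequality.

\begin{lemma}\label{elliptic}
Let $p$ be a heat kernel of $L$. Suppose that $-L(\log p(\tau,\cdot,y))(o)\le\varphi(\tau)$ for all $\tau\in(0,1]$ and $\mu$-a.e.\ $y$, where $\varphi\ge0$ is non-increasing. Then $S_*\le C+C\int_0^1\sqrt{\varphi(\tau)}\dd\tau$.
\end{lemma}

\begin{proof}
Apply \eqref{chain} and Proposition \ref{dt} to $p(\cdot,\cdot,y)$. Since $r-1-\log r\ge(\sqrt r-1)^2$, we get
\[
\int_M\Big(\sqrt{p(\tau,z,y)}-\sqrt{p(\tau,o,y)}\Big)^2k(o,z)\dd\mu(z)\le\psi(\tau)\,p(\tau,o,y),\qquad\psi(\tau):=\varphi(\tau)+\frac C\tau.
\]
Integrate this against a bounded function $g\ge0$. The triangle inequality in $L^2(g\mu)$ shows that $S(\sqrt{P_\tau g})^2\le\psi(\tau)P_\tau g(o)$, and so $S(P_\tau g)\le2\sqrt{\psi(\tau)}\sup_{B_{1/4}}P_\tau g$. For bounded $g$ of arbitrary sign it follows that
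\begin{equation}\label{SP}
S(P_\tau g)\le4\sqrt{\psi(\tau)}\,\sup_{B_{1/4}}P_\tau|g|.
\end{equation}

Let $f$ be as in the definition of $S_*$. Applying \eqref{comp} to $\pm(P_sf-f)$ and to $\zeta_{1/2}-P_s\zeta_{1/2}$, we obtain
\[
|f-P_\tau f|\le C\tau\ \text{ on }B_{1/2},\qquad P_\tau(1-\zeta_{1/2})\le C\tau\ \text{ on }B_{1/4}.
\]
Thus $g=f-P_\tau f$ satisfies $|g|\le C\tau+2(1-\zeta_{1/2})$ on $M$, and $P_\tau|g|\le C\tau$ on $B_{1/4}$. Now \eqref{SP} gives
\[
S(P_\tau f-P_{2\tau}f)\le C\tau\sqrt{\psi(\tau)},\qquad S(P_1f)\le4\sqrt{\psi(1)}.
\]
We sum over $\tau=2^{-j}$. Since $P_\tau f\to f$ as $\tau\to0$, Fatou's lemma yields
\[
S(f)\le C\sum_{j\ge0}2^{-j}\sqrt{\psi(2^{-j})}\le C\int_0^1\sqrt{\psi(\tau)}\dd\tau.\qedhere
\]
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Let $p$ be a heat kernel of $L$ such that
\[
-L\big(\log p(t,\cdot,y)\big)(x)\le\varphi(t,x)
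\]
for all $(t,x)\in(0,\infty)\times M$ and $\mu$-a.e.\ $y$, where $\varphi\ge0$ is continuous and non-increasing in $t$. Let $u$ be any positive solution of $\partial_tu=L\Phi(u)$ on $(0,T)\times M$.
\begin{itemize}
\item[(i)] At every $(t,x)$, with $a=\Phi(u(t,x))/u(t,x)$,
\[
-\frac Ct\le-L\Pi(u)(t,x)\le\frac Ct+Ca\Big(\int_0^1\sqrt{\varphi(at\tau,x)}\dd\tau\Big)^2.
\]
In particular, if $\varphi=K/t$, then
\begin{equation}\label{LY}
|L\Pi(u)|+\frac{|\partial_tu|}u+\Psi(u)\le\frac{C(1+K)}t.
\end{equation}
\item[(ii)] If $\Phi(r)=r$, then $u(t,\cdot)=P_{t-s}u(s,\cdot)$ for $0<s<t<T$, and $-L(\log u)\le\varphi$.
\end{itemize}
\end{theorem}

Conversely, \eqref{LY} with $\Phi(r)=r$ applies to $p$ itself. This gives the equivalence stated in the introduction.

\begin{proof}
(i) Normalize at $(t,x,u(t,x))$, so that $\rho^\beta=at$. The rescaled operator has the heat kernel $V(x,\rho)\,p(at\tau,\cdot,\cdot)$, which satisfies the assumption of Lemma \ref{elliptic} with the function $at\,\varphi(at\tau,x)$. Lemmas \ref{psi} and \ref{elliptic} give, in the original variables,
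\[
0\le t\,\Psi(u)(t,x)\le C+Cat\Big(\int_0^1\sqrt{\varphi(at\tau,x)}\dd\tau\Big)^2.
\]
The claims follow from \eqref{chain} and Proposition \ref{dt}.

(ii) Shift time by $s$ and write $u_0=u(0,\cdot)$. For $R=2^j$ let $w_R=u-P_t(\zeta_Ru_0)$. The function $-w_R$ is bounded above and initially non-positive. So \eqref{comp}, on balls with radius tending to infinity, shows that $w_R\ge0$. As $j\to\infty$, the functions $w_R\le u$ decrease to $w=u-P_tu_0\ge0$.

Fix $x\in M$. For large $R$ we have $w_R(0,\cdot)=0$ on $B(x,1)$. By Lemma \ref{cont}, and since $P_t(\zeta_Ru_0)$ is bounded and continuous, Lemma \ref{upper}(ii) applies to $w_R$ with centre $x$. In the limit,
\begin{equation}\label{gron}
w(t,x)\le C\int_0^t\int_M\frac{w(t',z)}{W(x,1+\ds(x,z))}\dd\mu(z)\dd t'.
\end{equation}
The proof of \eqref{3G} used only \eqref{sublinear}, so \eqref{3G} also holds with $\varrho\equiv1$. Hence the locally bounded function $e(t)=\int w(t,\cdot)\,\omega\dd\mu$ satisfies $e(t)\le C\int_0^te$. Thus $e=0$, and $w=0$ by \eqref{gron}. This is the representation formula.

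By Proposition \ref{dt} and \eqref{time} for $p$, we may differentiate $u=P_tu_0$ under the integral sign. The rest is the argument of \cite[Lemma 2.2, Theorem 2.4]{WZ}. Jensen's inequality for the convex function $r-1-\log r$, followed by \eqref{chain}, gives
\[
u\,\Psi(u)\le\int_Mp\,\Psi(p)\,u_0\dd\mu\le\int_M(\partial_tp+\varphi p)\,u_0\dd\mu=\partial_tu+\varphi u.
\]
In the original time variable this reads $-L(\log u)(t,x)\le\varphi(t-s,x)$. Let $s\to0$.
\end{proof}

\section{Application to the fractional porous medium equation}\label{S4}

Let $M$ be a complete connected $n$-dimensional Riemannian manifold with non-negative Ricci curvature, and let $h_s(x,y)$ be the kernel of $e^{s\Delta}$. The operator $L=-(-\Delta)^{\beta/2}$ is given by \eqref{L} with
\[
k_\varepsilon(x,y)=\frac1{|\Gamma(-\beta/2)|}\int_\varepsilon^\infty h_s(x,y)\,s^{-1-\beta/2}\dd s.
\]
On $\R^n$ one may also use the principal value, see Theorem \ref{rough}.

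\begin{theorem}\label{manifold}
Let $\beta\in(0,2)$ and let $\Phi$ satisfy {\rm(H4)}. Every positive solution of $\partial_tu+(-\Delta)^{\beta/2}\Phi(u)=0$ on $(0,T)\times M$ satisfies $|(-\Delta)^{\beta/2}\Pi(u)|\le C(n,\beta,m_1,m_2)/t$. In particular, if $\Phi(r)=r^m$ with $m>n/(n+\beta)$ and $m\ne1$, then
\[
(-\Delta)^{\beta/2}\Big(\frac m{m-1}u^{m-1}\Big)\le\frac{C(n,\beta,m)}t.
\]
\end{theorem}

\begin{proof}
We verify the assumptions of Theorem \ref{main}. Condition (H1) is the Bishop-Gromov inequality. By \cite{LY}, $h_s(x,y)$ is bounded above and below by expressions of the form $cV(x,\sqrt s)^{-1}e^{-c'\ds(x,y)^2/s}$, and integration in $s$ gives (H2). By \cite[Theorem 6.33]{CC} there are cut-off functions with $R|\nabla\zeta_R|+R^2|\Delta\zeta_R|\le C(n)$. They satisfy $|e^{s\Delta}\zeta_R-\zeta_R|\le\min\{1,Cs/R^2\}$, which gives (H3).

Let $\eta_t$ be the probability measure on $(0,\infty)$ with Laplace transform $e^{-t\lambda^{\beta/2}}$, and set
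\[
p(t,x,y)=\int h_s(x,y)\,\eta_t(\mathrm ds).
\]
All negative moments of $\eta_t$ are finite, so $p(t,\cdot,y)\in C_0(M)$. The semigroup $e^{s\Delta}$ is conservative and strongly continuous on $C_0(M)$. The subordinate semigroup $P_t$ is therefore holomorphic on $C_0(M)$ \cite[Section IX.11]{Yo}, and its generator is given by \eqref{L} on its whole domain \cite{BBW}. So $p$ is a heat kernel of $L$.

It remains to bound $-L(\log p)$. Fix $y$ and suppress it in the notation. The inequality of Li and Yau says that $\Delta\log h_s\ge-n/(2s)$, and it implies that $s^{n/2}h_s$ is non-decreasing in $s$. Since $\log h_s$ is bounded above, Dynkin's formula on an exhaustion of $M$ and Fatou's lemma give
\[
e^{\tau\Delta}\log h_s\ge\log h_s-\frac{n\tau}{2s}.
\]
By the Gaussian bounds $e^{\tau\Delta}\log p$ is finite, and Jensen's inequality gives
\[
\exp\big(e^{\tau\Delta}\log h_s-e^{\tau\Delta}\log p\big)\le e^{\tau\Delta}(h_s/p).
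\]
The right-hand side has integral $1$ with respect to $\eta_t$. Hence
\[
\exp\big(e^{\tau\Delta}\log p\big)\ge\int h_s\,e^{-\frac{n\tau}{2s}}\,\eta_t(\mathrm ds)
\ge p\,\frac{\int s^{-n/2}e^{-\frac{n\tau}{2s}}\,\eta_t(\mathrm ds)}{\int s^{-n/2}\,\eta_t(\mathrm ds)}
=p\,\frac{G(t^{-1/\beta}\sqrt{2n\tau})}{G(0)}.
\]
The second step is Chebyshev's inequality for two non-decreasing functions and the measure $s^{-n/2}\eta_t(\mathrm ds)$. In the third, $G(|x|)$ denotes the fractional heat kernel of $\R^n$ at time $1$. It is smooth, and $G(r)\asymp(1+r)^{-N}$ by \cite{BG}, so $\log(G(0)/G(r))\le C\log(1+r^2)$. We conclude that
\[
-L(\log p)\le C\int_0^\infty\log\big(1+\tau t^{-2/\beta}\big)\,\tau^{-1-\beta/2}\dd\tau=\frac{K(n,\beta)}t.\qedhere
\]
\end{proof}

The restriction on $m$ cannot be relaxed, not even to include the endpoint.

\begin{proposition}\label{sharp}
Let $0<m\le n/(n+\beta)$. There is a bounded positive solution of $\partial_tu+(-\Delta)^{\beta/2}u^m=0$ on some strip $(0,T)\times\R^n$ such that $(-\Delta)^{\beta/2}\Pi(u)=+\infty$ at every point.
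\end{proposition}

\begin{proof}
By \cite[Theorems 2.1--2.4]{PQRV2} there is a weak solution $u\in C([0,\infty);L^1(\R^n))$ with $u(0,\cdot)=\mathbf 1_{B_1}$ and $0\le u\le1$, which is positive and continuous on $(0,T)\times\R^n$ for some $T\in(0,1]$. By \cite{VPQR}, bounded positive weak solutions are classical. In view of \eqref{chain} it suffices to show that $\int u(t,x)^{m-1}(1+|x|)^{-N}\dd x=\infty$.

Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. Put $q=\beta/(1-m)$, so that $mq=q-\beta\le n$, and define
\[
b_j=2^{jq}\sup_{0<t<T}\frac1{|A_j|}\int_{A_j}u(t,x)\dd x\le2^{jq}.
\]
For $j\ge2$ we test the equation with $\chi(2^{-j}x)$, where $0\le\chi\in C_c^\infty(\R^n)$ equals $1$ on $B_1\setminus B_{1/2}$ and $0$ on $B_{1/4}$. This test function vanishes on $B_1$, and its fractional Laplacian is bounded by $C2^{jn}(2^j+|x|)^{-N}$. Jensen's inequality on each $A_i$ then gives
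\[
b_j\le C2^{jq}\sum_{i\ge0}2^{i(n-mq)-N\max\{i,j\}}b_i^m\le C\sum_{i\le j}b_i^m+C\sum_{i>j}2^{-(i-j)q}b_i^m.
\]
Let $w_j=(1+j)^{1/(1-m)}+\varepsilon2^{jq}$ and $Y=\sup_jb_j/w_j<\infty$. If $b_i$ is replaced by $w_i$, the right-hand side above is at most $C(1+j)^{1/(1-m)}+C(\varepsilon2^{jq})^m\le Cw_j$. Therefore $Y\le C+CY^m$, and $Y$ is bounded independently of $\varepsilon$. It follows that $b_j\le C(1+j)^{1/(1-m)}$. Applying Jensen's inequality once more, we arrive at
\[
\int_{\R^n}\frac{u(t,x)^{m-1}}{(1+|x|)^N}\dd x\ge c\sum_j2^{-j\beta}\big(2^{-jq}b_j\big)^{m-1}\ge c\sum_j\frac1{1+j}=\infty.\qedhere
\]
\end{proof}

\section{Rough kernels and the discrete case}\label{S5}

In this section \eqref{L} is the principal value. For translation invariant operators, $S_*$ can be estimated without any knowledge of the heat kernel. We double the variables as in \cite{IL}, with a choice of increments that corresponds to the coupling of Luo and Wang \cite{LW}.

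\begin{theorem}\label{rough}
Let $M=\R^n$ with Lebesgue measure or $M=\Z^n$ with counting measure. Let $k(x,y)=J(y-x)$, where $J$ is measurable and even, and $\Lambda^{-1}\le|h|^{n+\beta}J(h)\le\Lambda$ for $h\neq0$. If $\Phi$ satisfies {\rm(H4)}, then every positive solution of \eqref{E} satisfies $|L\Pi(u)|\le C/t$.
\end{theorem}

\begin{proof}
After enlarging $\Lambda$, (H1) and (H2) are clear. For (H3), take dilations of a smooth bump function and use the evenness of $J$ and \eqref{dyadic}. After normalization, $M$ is $\R^n$ or a multiple of $\Z^n$, and we may take $o=0$. By \eqref{chain}, Proposition \ref{dt} and Lemma \ref{psi}, it suffices to show that $S_*\le C$.

Let $f$ be as in the definition of $S_*$, and fix $\beta/2<\sigma<\min\{\beta,1\}$. With $\psi=2(1-\zeta_{1/2})$ and $A\ge4$ put
\[
\Xi(x,y)=f(x)-f(y)-A|x-y|^\sigma-\psi(x).
\]
Suppose that $\Xi_*=\sup\Xi>0$. Where $\Xi>0$ we have $|x|<\frac12$ and $0<|x-y|<\frac12$. So $\Xi_*$ is attained at points $x,y\in B_1$ with $z=x-y\ne0$. The function $e(h)=\Xi_*-\Xi(x+h,y+h)$ is non-negative and vanishes at $0$, and
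\[
\int_MeJ\dd\mu=-Lf(x)+Lf(y)+L\psi(x)\le C.
\]
On the other hand, since $\psi\ge0$,
\[
\Xi(x+h,y+h)+\Xi(x+h+z,x+h)\le\Xi(x+h+z,y+h)-(2-2^\sigma)A|z|^\sigma.
\]
Hence $e(h)+e(h+z)\ge(2-2^\sigma)A|z|^\sigma$. Integrating over $|h|<|z|$ and using (H1) and (H2), we obtain $\int eJ\dd\mu\ge cA|z|^{\sigma-\beta}\ge cA$. This is impossible for large $A$.

Thus $\Xi\le0$. Taking $x=0$, and arguing in the same way for $-f$, we get $|f(y)-f(0)|\le A|y|^\sigma$. Since $2\sigma>\beta$, \eqref{dyadic} gives $S(f)\le C$.
\end{proof}

For the linear equation on $\Z$ with $J(h)=|h|^{-1-\beta}$, Kr\"ass, Weber and Zacher \cite{KWZ} derived a Li-Yau inequality from a curvature-dimension condition. Their bound is better than $C/t$ for small times, but decays more slowly for large times.

One may ask whether (H1)--(H4) alone imply the Li-Yau inequality, as they do for Propositions \ref{key} and \ref{dt}. The answer is negative already for the linear equation.

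\begin{proposition}
Let $\beta\in(0,2)$. There are operators $L_\varepsilon$ on $\R$, satisfying {\rm(H1)--(H3)} with constants independent of $\varepsilon\in(0,1)$, and smooth solutions $1\le u_\varepsilon\le7$ of $\partial_tu=L_\varepsilon u$, such that $-L_\varepsilon(\log u_\varepsilon)(1,0)\to\infty$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
Let $\sigma=\beta/4$ and $r=r(x)=(\varepsilon^2+x^2)^{1/2}$, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. For a small fixed $\eta>0$ put
\[
F=F_0+\eta f,\qquad F_0(x)=\cos x+\cos2x,\qquad f(x)=\chi(x)\,r^\sigma\sin(\log r),
\]
so that $|F|\le3$. Write $\delta F(x,h)=F(x+h)+F(x-h)-2F(x)$ and $I_\pm(x)=\int_0^\infty(\delta F(x,h))_\pm h^{-1-\beta}\dd h$. We claim that, uniformly in $x$ and $\varepsilon$,
\begin{equation}\label{balance}
I_\pm+F_\pm\asymp1+r^{\sigma-\beta}.
\end{equation}
The upper bound holds because $|\delta f|\le Ch^2r^{\sigma-2}$ for $h\le r/2$ and $|\delta f|\le Ch^\sigma$ for $h>r/2$.

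For the lower bound, observe that
\[
\delta F_0(x,h)=-4\sin^2(h/2)\big(\cos x+4\cos^2(h/2)\cos2x\big).
\]
The affine function $\theta\mapsto\cos x+\theta\cos2x$ does not vanish identically, and it equals $F_0(x)$ at $\theta=1\in(0,4)$. Consequently both functions $(F_0)_\pm+\int_1^{10}(\delta F_0)_\pm\dd h$ are positive everywhere. They are continuous and periodic, so $I_\pm+F_\pm\ge c$ if $\eta$ is small.

Next fix a large $A$. For either sign, $[Ar,e^{4\pi}Ar]$ contains an interval $[h_0,2h_0]$ on which $\pm\sin(\log h)\ge\frac12$. On this interval $r(x+h)$ and $r(x-h)$ equal $h(1+O(1/A))$. If $r$ is below a small constant, it follows that $\pm\delta F\ge\frac\eta2h^\sigma-5h^2\ge\frac\eta4h^\sigma$ there. Then $I_\pm\ge cr^{\sigma-\beta}$, and \eqref{balance} is proved.

Where $F\ge0$, put $a_+=1$ and $a_-=(I_++F)/I_-$. Where $F<0$, put $a_-=1$ and $a_+=(I_--F)/I_+$. By \eqref{balance}, $a_\pm\asymp1$. Define $k(x,x+h)=a_+(x)|h|^{-1-\beta}$ if $\delta F(x,h)>0$, and $k(x,x+h)=a_-(x)|h|^{-1-\beta}$ otherwise. This kernel is even in $h$, so (H1)--(H3) hold uniformly. Moreover $L_\varepsilon F=a_+I_+-a_-I_-=-F$. Hence $u_\varepsilon=4+e^{-t}F$ is a solution, and by \eqref{chain}
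\[
-L_\varepsilon(\log u_\varepsilon)(1,0)\ge c\int_0^1\big(F(h)-F(0)\big)^2h^{-1-\beta}\dd h-3.
\]
Since $2\sigma<\beta$, Fatou's lemma shows that the integral tends to infinity as $\varepsilon\to0$.
\end{proof}

\section{Harnack inequalities}\label{S6}

The Harnack inequality that Weber and Zacher \cite[Theorem 5.2]{WZ} deduce from \eqref{WZ} requires a time lag, and its constant grows exponentially in a power of the distance. Our estimates give the following form.

\begin{corollary}
Assume {\rm(H1)--(H4)}. Every positive solution of \eqref{E} satisfies
\[
u(t_1,x_1)\le C\,u(t_2,x_2)\,\max\Big\{\frac{t_1}{t_2},\frac{t_2}{t_1}\Big\}^{C}\Big(1+\frac{\ds(x_1,x_2)}{\varrho(t_1,x_1)}\Big)^{n+\beta}
\]
for all $t_1,t_2\in(0,T)$ and $x_1,x_2\in M$, where $\varrho=(t\,\Phi(u)/u)^{1/\beta}$.
\end{corollary}

\begin{proof}
Apply \eqref{space} at time $t_1$, and integrate the bound of Proposition \ref{dt} at $x_2$ between $t_1$ and $t_2$.
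\end{proof}

The fractional heat kernel on $\R^n$ shows that the exponent $n+\beta$ cannot be lowered. Harnack inequalities without time lag are known for the fractional heat equation \cite{BSV}, for linear equations with symmetric measurable kernels \cite{LiW}, and for doubly nonlinear non-local equations on $\R^n$ \cite{CDS}. The corollary adds non-symmetric kernels, non-homogeneous nonlinearities and general state spaces.

\begin{thebibliography}{99}
{\footnotesize
\bibitem{AB} Aronson, D.\ G.; B\'enilan, P.: R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A-B {\bf 288} (1979), A103--A105.
\bibitem{BBW} Berens, H.; Butzer, P.\ L.; Westphal, U.: Representation of fractional powers of infinitesimal generators of semigroups. Bull.\ Amer.\ Math.\ Soc.\ {\bf 74} (1968), 191--196.
\bibitem{BG} Blumenthal, R.\ M.; Getoor, R.\ K.: Some theorems on stable processes. Trans.\ Amer.\ Math.\ Soc.\ {\bf 95} (1960), 263--273.
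\bibitem{BSV} Bonforte, M.; Sire, Y.; V\'azquez, J.\ L.: Optimal existence and uniqueness theory for the fractional heat equation. Nonlinear Anal.\ {\bf 153} (2017), 142--168.
\bibitem{BV} Bonforte, M.; V\'azquez, J.\ L.: Quantitative local and global a priori estimates for fractional nonlinear diffusion equations. Adv.\ Math.\ {\bf 250} (2014), 242--284.
\bibitem{CDS} Cassanello, F.\ M.; De Filippis, F.; Stanko, C.: No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations. Preprint (2026), arXiv:2611.39914.
\bibitem{CC} Cheeger, J.; Colding, T.\ H.: Lower bounds on Ricci curvature and the almost rigidity of warped products. Ann.\ of Math.\ (2) {\bf 144} (1996), 189--237.
\bibitem{CV} Constantin, P.; Vicol, V.: Nonlinear maximum principles for dissipative linear nonlocal operators and applications. Geom.\ Funct.\ Anal.\ {\bf 22} (2012), 1289--1321.
\bibitem{PQRV1} de Pablo, A.; Quir\'os, F.; Rodr\'iguez, A.; V\'azquez, J.\ L.: A fractional porous medium equation. Adv.\ Math.\ {\bf 226} (2011), 1378--1409.
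\bibitem{PQRV2} de Pablo, A.; Quir\'os, F.; Rodr\'iguez, A.; V\'azquez, J.\ L.: A general fractional porous medium equation. Comm.\ Pure Appl.\ Math.\ {\bf 65} (2012), 1242--1284.
\bibitem{DL} DeVore, R.\ A.; Lorentz, G.\ G.: {\em Constructive approximation}. Springer, 1993.
\bibitem{Gar} Garofalo, N.: Fractional thoughts. Contemp.\ Math.\ {\bf 723} (2019), 1--135.
\bibitem{IL} Ishii, H.; Lions, P.-L.: Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J.\ Differential Equations {\bf 83} (1990), 26--78.
\bibitem{KWZ} Kr\"ass, S.; Weber, F.; Zacher, R.: Li-Yau and Harnack inequalities via curvature-dimension conditions for discrete long-range jump operators including the fractional discrete Laplacian. Discrete Contin.\ Dyn.\ Syst.\ {\bf 44} (2024), 1982--2028.
\bibitem{KZ} Kr\"ass, S.; Zacher, R.: Aronson-B\'enilan and Harnack estimates for the discrete porous medium equation. Nonlinear Anal.\ {\bf 238} (2024), 113413.
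\bibitem{Li} Li, H.: The limit of the optimal Li-Yau constant for the fractional heat equation. Preprint (2026), arXiv:2609.34700.
\bibitem{LY} Li, P.; Yau, S.-T.: On the parabolic kernel of the Schr\"odinger operator. Acta Math.\ {\bf 156} (1986), 153--201.
\bibitem{LiW} Liao, N.; Weidner, M.: Time-insensitive nonlocal parabolic Harnack estimates. arXiv:2409.20097 (2024).
\bibitem{LW} Luo, D.; Wang, J.: Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. Stochastic Process.\ Appl.\ {\bf 129} (2019), 3129--3173.
\bibitem{Sil} Silvestre, L.: On the differentiability of the solution to the Hamilton-Jacobi equation with critical fractional diffusion. Adv.\ Math.\ {\bf 226} (2011), 2020--2039.
\bibitem{VPQR} V\'azquez, J.\ L.; de Pablo, A.; Quir\'os, F.; Rodr\'iguez, A.: Classical solutions and higher regularity for nonlinear fractional diffusion equations. J.\ Eur.\ Math.\ Soc.\ {\bf 19} (2017), 1949--1975.
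\bibitem{WZ} Weber, F.; Zacher, R.: Li-Yau inequalities for general non-local diffusion equations via reduction to the heat kernel. Math.\ Ann.\ {\bf 385} (2023), 393--419.
\bibitem{Yo} Yosida, K.: {\em Functional analysis}. Sixth edition. Springer, 1980.
\bibitem{Z} Zacher, R.: Li-Yau and Harnack estimates for nonlocal diffusion problems. Preprint (2026), arXiv:2604.00645.
}
\end{thebibliography}
\end{document}
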